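\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Andrews Style Partition Identities for All Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11P84, 05A17, Secondary 05A15, 39A13}
\keywords{Integer partition, Rogers-Ramanujan-Gordon identities, roots of unity}

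\begin{abstract}
\noindent
Kur\c{s}ung\"oz studied partitions with $f_i+f_{i+1}<dk+e$ in which the even parts, or the odd parts, occur a multiple of $d$ times. He found product formulas when $e=d$ or $2e=d$, and asked for the other cases. We give identities for every $e$, in which the triple product becomes a theta series with explicit weights. We also prove that the weights cannot be avoided: the family of generating functions can be expressed by finitely many products or Andrews-Gordon type multiple series if and only if $e=d$ or $2e=d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

The Rogers-Ramanujan identities express the generating functions of certain partitions into distinct, non-consecutive parts as infinite products. Gordon \cite{Gordon} placed them in the following family, where they are the case $K=2$.

\begin{theorem}[Gordon]
Let $1\le b\le K$. The partitions in which $1$ occurs fewer than $b$ times, and any two consecutive integers together occur fewer than $K$ times, are generated by
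\[
 \frac{(q^b,q^{2K+1-b},q^{2K+1};q^{2K+1})_\infty}{(q;q)_\infty}.
\]
\end{theorem}

As in \cite{GR}, we write $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$ for $0\le n\le\infty$, and $(a_1,\dots,a_r;q)_n=(a_1;q)_n\cdots(a_r;q)_n$.

Andrews \cite{AndrewsParity} discovered that products also appear when the even parts, or the odd parts, are required to occur an even number of times. Kim and Yee \cite{KimYee} supplied the remaining cases. Kur\c{s}ung\"oz \cite{K} then replaced parity by divisibility by an arbitrary $d$. With $K=dk+e$ and $1\le e\le d$, his theorem needs $e=d$ or $2e=d$. He asked for identities for the other values of $e$, and for multiple series with positive coefficients when $d>2$. The same restriction on $e$ appears in the overpartition analog of Kur\c{s}ung\"oz and Zadehdabbagh \cite{KZ}. The recent extensions \cite{DJ,HNSS} of Andrews' theorems concern $d=2$.

This paper removes the restriction and shows what is lost without it. Theorem \ref{thmAll} gives identities for all $e$. They involve one new series $G$, which equals $1$ precisely in the known cases. Theorem \ref{thmSharp} shows that in every other case the family has no expression by finitely many products, modular forms or Andrews-Gordon type series.

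The first proof follows a suggestion in \cite[Section 5]{K}, namely to insert unknown functions into the series of Selberg and Andrews \cite{AndrewsAnalytic}. The second rests on growth near roots of unity. Such asymptotics are an established test of modularity for Nahm sums \cite{GZ,CGZ}, and transfer matrices were applied to partition asymptotics by Kane and Rhoades \cite{KR}. The matrices we attach to roots of unity are the curvatures of the arithmetic theory of $q$-difference equations \cite{DV}. We also borrow the passage from amoebas to tropical curves \cite{Mik}, and the mean square method for cyclotomic integers \cite{Cassels}.

Section \ref{secPrelim} fixes notation and says what we mean by a closed form. Section \ref{secMain} states both theorems and proves the identities. The proof of the second theorem has an analytic half, in section \ref{secGrowth}, and an arithmetic half, in section \ref{secArith}. Section \ref{secFuture} lists what remains open.

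\section{Preliminaries}
\label{secPrelim}

Let $f_i$ denote the number of occurrences of $i$ in a partition. Throughout, $d,k\ge1$ and $1\le e\le d$ are fixed integers, and
\[
 K=dk+e,\qquad N=2K+d,\qquad [m]_z=\frac{1-z^m}{1-z}.
\]
We give a partition of $n$ into $m$ parts the weight $x^mq^n$. For $0\le b\le K$, let $\B_b(x)$ generate the partitions with
\[
 f_i+f_{i+1}<K,\qquad f_1<b,\qquad d\mid f_{2i}.
\]
For $0\le a\le k+1$, let $\Bb_{da}(x)$ generate those with
\[
 f_i+f_{i+1}<K,\qquad f_1<da,\qquad d\mid f_{2i-1}.
\]
Other bounds on $f_1$ give no new series. The three cases of the main theorem of \cite{K} can be combined as follows.

\begin{theorem}[Kur\c{s}ung\"oz]
\label{thmK}
Suppose $e=d$ or $2e=d$, and put $\theta(b)=(q^b,q^{N-b},q^N;q^N)_\infty$. For $0\le j<d$,
\begin{align*}
 \B_{da+e+j}(1)&=\frac{(q^j-q^d)\,\theta(da+e)+(1-q^j)\,\theta(da+e+d)}
 {(1-q^d)(q^{2d};q^{2d})_\infty(q;q^2)_\infty},\\
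 \Bb_{da}(1)&=\frac{\theta(da)}{(q^d;q^{2d})_\infty(q^2;q^2)_\infty}.
\end{align*}
\end{theorem}

To show that no such formulas exist for other $e$, we need a property shared by all formulas of this kind.

\begin{definition}
A function $F$ meromorphic in $|q|<1$ is \emph{tame} if there is a constant $C\ge0$ such that
\[
 \limsup_{q\to\zeta}\ (1-|q|)\log|F(q)|\le \frac{C}{p^2}
\]
for all sufficiently large primes $p$ and all primitive $p$th roots of unity $\zeta$.
\end{definition}

The tame functions form a ring containing $\mathbb{C}(q)$.

\begin{lemma}
\label{lmPoch}
Let $\zeta$ be a primitive $p$th root of unity, where the prime $p$ does not divide the positive integer $h$. If $|q|<1$ and $q$ is close enough to $\zeta$, then
\[
 (1-|q|)\,\bigl|\log|(q^a;q^h)_l|\bigr|\le 4/p^2
 \qquad\text{for all } a\ge1 \text{ and } 0\le l\le\infty.
\]
\end{lemma}

\begin{proof}
Expanding the logarithm bounds the left side by
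\[
 2\sum_{m\ge1}\frac{(1-|q|)\,|q|^m}{m\,|1-q^{hm}|}.
\]
The $m$th term of the sum is at most $1/m^2$, and it tends to $0$ as $q\to\zeta$ unless $p\mid m$. So the upper limit is at most $\pi^2/(3p^2)$.
\end{proof}

By a \emph{closed form} we mean a finite $\mathbb{C}(q)$-linear combination of series
\begin{equation}
\label{eqClosed}
 \sum_n c_n\,q^{E_n}\prod_{i=1}^{s}(q^{a_{n,i}};q^{h_i})_{l_{n,i}}^{\pm1}.
\end{equation}
Here $s$ and the $h_i$ are fixed, $a_{n,i}\ge1$, $0\le l_{n,i}\le\infty$, and $\sum_n|c_n|r^{E_n}$ is bounded by a power of $1/(1-r)$ as $r\to1^-$. This covers infinite products with periodic exponents. It also covers multiple series of Andrews-Gordon type with any fixed number of indices, with or without signs and $q$-binomial coefficients.

By Lemma \ref{lmPoch}, \emph{every closed form is tame}. So is a power of $q$ times a weakly holomorphic modular form $f(\tau)$ of any weight and level, where $q=\exp(2\pi i\tau)$. Indeed, with $y=\im\tau$ small and $\gamma$ ranging over $SL_2(\mathbb{Z})$, we have $\log|f(\tau)|\le C(\max_\gamma\im\gamma\tau+\log(1/y))$. Near a fraction with denominator $p$, the maximum is at most $1/(p^2y)$.

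\section{Main Results}
\label{secMain}

Put $z=xq$, and define
\begin{align*}
 r_n&=(1-z^{d-e})\,q^{-ne}+(z^{d-e}-z^d)\,q^{n(d-e)},\\
 s_n&=(1-z^{e})\,q^{-n(d-e)}+(z^{e}-z^d)\,q^{ne},\\
 \beta_n&=(-1)^nx^{Kn}q^{N\binom{n+1}{2}}\,\frac{(x^dq^{2d};q^d)_{n-1}}{(q^d;q^d)_n}\qquad(n\ge1).
\end{align*}
Let $\gamma_1(x)=-\beta_1r_1$ and $\gamma_n(x)=\beta_{n-1}s_{n-1}-\beta_nr_n$ for $n\ge2$, and set
\begin{equation}
\label{eqG}
 G(x)=1+\sum_{m\ge1}\ \sum_{0\le i_1<j_1\le i_2<j_2\le\cdots\le i_m<j_m}\ \prod_{t=1}^m\gamma_{j_t-i_t}(xq^{2i_t}).
\end{equation}
Since $\gamma_n(x)$ is divisible by $xq^n$, this converges in $\mathbb{Z}[x][[q]]$, and $G(0)=1$.

\begin{theorem}
\label{thmAll}
Let $1\le e\le d$ be arbitrary, and put
\[
 \Theta(b)=\sum_{n\in\mathbb{Z}}(-1)^nq^{N\binom n2+bn}\,G(q^{|2n|}),\qquad
 \overline\Theta(b)=\sum_{n\in\mathbb{Z}}(-1)^nq^{N\binom n2+bn}\,G(q^{|2n-1|}).
\]
For $0\le j<d$ and $1\le da+e+j\le K$,
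\[
 \B_{da+e+j}(1)=\frac{(q^j-q^d)\,\Theta(da+e)+(1-q^j)\,\Theta(da+e+d)}
 {(1-q^d)(q^{2d};q^{2d})_\infty(q;q^2)_\infty},
\]
and for $1\le a\le k+1$,
\[
 \Bb_{da}(1)=\frac{\overline\Theta(da)}{(q^d;q^{2d})_\infty(q^2;q^2)_\infty}.
\]
Moreover, $G=1$ if and only if $e=d$ or $2e=d$.
\end{theorem}

When $G=1$, Jacobi's triple product identity gives $\Theta=\overline\Theta=\theta$, and we recover Theorem \ref{thmK}. The first new case is $d=3$, $e=k=1$. There $G(1)=1-q^9+2q^{10}+\cdots$, and the theorem gives
\[
 \B_4(1)=1+q+q^2+2q^3+q^4+2q^5+4q^6+3q^7+4q^8+5q^9+6q^{10}+\cdots,
\]
as a direct count confirms. Without the weights, the last two coefficients would be $6$ and $5$.

\begin{theorem}
\label{thmSharp}
The following are equivalent.
\begin{enumerate}
\item[(i)] $e=d$ or $2e=d$.
\item[(ii)] The series $\B_{da+e}(1)$, $0\le a\le k$, are all tame.
\item[(iii)] The series $\Bb_{da}(1)$, $1\le a\le k+1$, are all tame.
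\item[(iv)] For at least one $F$ among $\B_1,\dots,\B_K,\Bb_d,\dots,\Bb_{dk+d}$, the series $F(q^\nu)$ is tame for every integer $\nu\ge0$.
\end{enumerate}
The same holds with ``tame'' replaced by ``a closed form''.
\end{theorem}

So if (i) fails, neither half of Theorem \ref{thmK} has an analog in closed form. Furthermore, not one of the two-variable generating functions is an Andrews-Gordon type series, because such a series specializes to \eqref{eqClosed} at $x=q^\nu$.

If (i) holds, positive multiple series do exist. Write each frequency as $f_i=ef_i'+\rho_i$ with $0\le\rho_i<e$. The remainders at the parts that carry no divisibility condition are free, and contribute $\prod_i[e]_{xq^i}$ over those parts. When $e\mid b$, the $f_i'$ are counted by the generating function with parameters $d/e$, $K/e$, $b/e$, evaluated at $(x^e,q^e)$. As $d/e\in\{1,2\}$, the series of \cite{AndrewsPNAS,AndrewsParity,Kparity} apply. The other $b$ follow from \eqref{eqR2} below. This answers the last question of \cite{K} for series that keep track of the number of parts.

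We obtain Theorem \ref{thmAll} from a two-variable refinement. For $b\in\mathbb{Z}$ let
\begin{align*}
 \alpha_n(x)&=\frac{(-1)^nx^{Kn}q^{N\binom{n+1}2}}{(q^d;q^d)_n\,(x^dq^{d(n+1)};q^d)_\infty},
 \qquad \Pi(x)=\frac{(x^dq^d;q^{2d})_\infty}{(xq;q^2)_\infty},\\
 Q_b(x)&=\sum_{n\ge0}\alpha_n(x)\bigl(q^{-nb}G(xq^{2n})-(xq^{n+1})^bG(xq^{2n+2})\bigr),\\
 \Qb_b(x)&=\sum_{n\ge0}\alpha_n(x)\bigl(q^{-nb}-(xq^{n+1})^b\bigr)G(xq^{2n+1}).
\end{align*}

\begin{lemma}
\label{lmTwoVar}
For $0\le a\le k+1$, and for $c\equiv e\pmod d$, $0\le j\le d$, $0\le c+j\le K$,
\[
 \Bb_{da}(x)=\Pi(xq)\,\Qb_{da}(x),\qquad
 \B_{c+j}(x)=\Pi(x)\,\frac{(z^j-z^d)\,Q_c(x)+(1-z^j)\,Q_{c+d}(x)}{1-z^d}.
\]
\end{lemma}

\begin{proof}
Removing the ones and lowering the other parts by one gives, as in \cite{K},
\begin{align}
 \Bb_{da+d}(x)-\Bb_{da}(x)&=z^{da}\,\B_{K-da}(xq) &&(0\le a\le k),\label{eqR1}\\
 \B_{b+1}(x)-\B_b(x)&=z^b\,\Bb_{d\lceil (K-b)/d\rceil}(xq) &&(0\le b<K).\label{eqR2}
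\end{align}
Also $\B_0=\Bb_0=0$, and the other series equal $1$ at $x=0$. These conditions determine the series. Indeed, suppose two solutions first differ at $x^m$, and let $\delta$ be the difference of the coefficients of $x^m$ in $\B_K$. Then $\delta=q^{2m}\delta$, so $\delta=0$, and the other differences, being multiples of $\delta$, vanish too.

We check the conditions for the proposed right sides. From the definition of $\alpha_n$, with $\alpha_{-1}=0$,
\begin{align*}
 \alpha_n(x)\,q^{-nb}(q^{-nd}-1)&=-z^b\,\alpha_{n-1}(xq)\,(xq^{n+1})^{K-b},\\
 \alpha_n(x)\,(xq^{n+1})^b\bigl(1-(xq^{n+1})^d\bigr)&=z^b\,\alpha_n(xq)\,q^{-n(K-b)}.
\end{align*}
Multiplying by the appropriate values of $G$ and summing over $n$ yields
\[
 \Qb_{b+d}(x)-\Qb_b(x)=z^bQ_{K-b}(xq),\qquad
 Q_{b+d}(x)-Q_b(x)=z^b\,\Qb_{K-b}(xq).
\]
The first equation gives \eqref{eqR1}. By the second, and since $\Pi(x)=[d]_z\Pi(xq^2)$, the proposed $\B_{c+j}$ equals
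\[
 \Pi(x)Q_c(x)+z^c[j]_z\,\Pi(xq^2)\,\Qb_{K-c}(xq).
\]
This gives \eqref{eqR2}. Clearly $\Qb_0=0$.

The condition $\B_0=0$ is the case $c=e-d$, $j=d-e$. It reads
\[
 \sum_{n\ge0}\alpha_n(x)\bigl(r_nG(xq^{2n})-s_nG(xq^{2n+2})\bigr)=0.
\]
We have $r_0=s_0=1-z^d$ and $\alpha_n=(1-z^d)\alpha_0\beta_n$ for $n\ge1$. So the condition is equivalent to
\begin{equation}
\label{eqRenewal}
 G(x)=G(xq^2)+\sum_{n\ge1}\gamma_n(x)\,G(xq^{2n}).
\end{equation}
This follows from \eqref{eqG} on separating the terms with $i_1=0$. Finally, $\Qb_{da}(0)=1$ for $a\ge1$. Together with \eqref{eqR2} and $\B_0=0$, this shows that the proposed $\B_b$, $b\ge1$, are power series in $x$ with constant term $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAll}]
Put $x=1$ in Lemma \ref{lmTwoVar}, so that $\alpha_n(1)=(-1)^nq^{N\binom{n+1}2}/(q^d;q^d)_\infty$. Replace $n$ by $-n$ in the first half of each sum, and by $n-1$ in the second half. We get $(q^d;q^d)_\infty Q_b(1)=\Theta(b)$ and $(q^d;q^d)_\infty\Qb_b(1)=\overline\Theta(b)$, and the identities follow.

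If $e=d$ or $2e=d$, then $r_n=s_n$, so $\sum_n\gamma_n=0$. Hence $1$ solves \eqref{eqRenewal}, whose solution with constant term $1$ is unique. In the other cases \eqref{eqRenewal} shows that the coefficient of $x^K$ in $G$ is
\[
 \frac{q^{2K}(q^{d-e}-q^e)}{(1-q^d)(1-q^{2K})}\ne0.\qedhere
\]
\end{proof}

\section{Growth at Roots of Unity}
\label{secGrowth}

Vectors and matrices are indexed by $0,\dots,k$. The standard basis is $\uu_0,\dots,\uu_k$, and $\|\cdot\|$ is the maximum norm. Put
\[
 v(x)=\bigl(\B_{K-dg}(x)\bigr)_g,\qquad
 T(z)=\bigl([K-d\max(g,h)]_z\bigr)_{g,h},\qquad D(z)=\operatorname{diag}(z^{dg}).
\]
Classifying partitions by $f_2=dh$, we find
\[
 v(x)=A(x;q)\,v(xq^2),\qquad A(x;q)=T(xq)D(xq^2).
\]
Let $\delta_m=z^{K-d(m+1)}[d]_z$ and $\bb_m=\uu_m-\uu_{m+1}$ for $m<k$, and let $\delta_k=[e]_z$ and $\bb_k=\uu_k$. Then $T(z)_{g,h}=\sum_{m\ge\max(g,h)}\delta_m$, whence
\begin{equation}
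\label{eqTinv}
 \det T(z)=\prod_m\delta_m,\qquad T(z)^{-1}=\sum_m\delta_m^{-1}\,\bb_m\bb_m^\tp.
\end{equation}
For $q\ne0$ we read off three facts.
\begin{enumerate}
\item[(A1)] The entries of $A$ have degree at most $K-1$ in $x$. At $x=0$, every row of $A$ is $\uu_0^\tp$.
\item[(A2)] $\det A$ is a power of $q$ times $x^{kK}[e]_{xq}[d]_{xq}^k$.
\item[(A3)] The entries of $A^{-1}$ have poles of order at most $K$ at $x=0$.
\end{enumerate}

Let $p\nmid 2de$ be a prime and $\zeta$ a primitive $p$th root of unity. Set
\[
 M(x;q)=A(x;q)A(xq^2;q)\cdots A(xq^{2p-2};q),\qquad M_\zeta(x)=M(x;\zeta).
\]
Replacing $x$ by $x\zeta^2$ permutes the factors of $M_\zeta(x)$ cyclically. Therefore
\begin{equation}
\label{eqChar}
 \det\bigl(I-\lambda^{-1}M_\zeta(x)\bigr)=\sum_{i,j\ge0}c_{ij}\,\lambda^{-i}x^{pj},\qquad c_{00}=1,\quad c_{10}=-1,
\end{equation}
with $c_{ij}$ depending on $\zeta$. The coefficient of $\lambda^{-i}$ is $\pm\tr\wedge^iM_\zeta=\pm\det M_\zeta\cdot\tr\wedge^{k+1-i}M_\zeta^{-1}$. So (A1)--(A3) give
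\begin{equation}
\label{eqSupport}
 c_{ij}\ne0\quad\Longrightarrow\quad (i-1)K\le j\le i(K-1).
\end{equation}
In particular, if $c_{ij}c_{i'j'}\ne0$ and $i<i'$, then $j<j'$, except for the pair $c_{00},c_{10}$.

\begin{proposition}
\label{propGrowth}
Suppose that the entries of $v(q^\nu)$ are tame for some integer $\nu\ge0$. Then the $c_{ij}$ are bounded independently of $p$ and $\zeta$.
\end{proposition}

For the moment fix $\zeta$, with $p$ large enough for the tameness bound to hold. For $\sigma=\re\eta>0$ put
\[
 q=\zeta\exp\bigl(-\eta/(2p^2)\bigr),\qquad x_n=q^{\nu+2pn},\qquad y_n=v(x_n).
\]
Then $y_n=M(x_n;q)\,y_{n+1}$. For $t>0$ define
\[
 \phi(t)=\limsup_{\eta\to0,\ n\sigma\to t}\ \sigma\log\|y_n\|.
\]
In this limit $|x_n|^p\to\exp(-t)$.

\begin{lemma}
\label{lmPhi}
The function $\phi$ has the following properties.
\begin{enumerate}
\item[(a)] $\phi(t)/t$ is finite and convex, $\phi\ge0$, and $\phi(t)\to0$ as $t\to\infty$.
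\item[(b)] If $\phi'(t)$ exists, then for some $x$ with $|x|^p=\exp(-t)$, the matrix $M_\zeta(x)$ has an eigenvalue $\lambda$ with $\log|\lambda|=-\phi'(t)$.
\item[(c)] $\limsup_{t\to0}\phi(t)\le C_0$, where $C_0$ does not depend on $p$ or $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Comparison with unrestricted partitions gives $\|v(x)\|\le1/(|xq|;|q|)_\infty$ for $|x|\le1$. Hence
\begin{equation}
\label{eqCrude}
 \sigma\log\|y_n\|\le4p^2\exp(-n\sigma/p).
\end{equation}
For a lower bound, let $|x|$ be below a small constant independent of $q$. By (A1), if $\|v(xq^2)\|\le2|v_0(xq^2)|$, then every entry of $v(x)$ is $(1+O(|x|))\,v_0(xq^2)$, and so $\|v(x)\|\le2|v_0(x)|$. Since $v(xq^{2m})\to(1,\dots,1)^\tp$, descending induction on $m$ gives $\log|v_0(x)|=O(|x|/(1-|q|))$. Thus $\phi(t)$ is finite for large $t$ and tends to $0$.

Now fix $0<t_1<t<t_2$ and real numbers $a_i>\phi(t_i)/t_i$. Let $\eta_0\to0$ and $n\re\eta_0\to t$. On the strip $t_1\le n\re\eta\le t_2$, the function
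\[
 \log\|y_n\|+n^2\re\bigl((\eta-\eta_0)^2\bigr)
\]
is subharmonic in $\eta$, and it tends to $-\infty$ at infinity. For large $n$ it is at most $na_i$ on the line $n\re\eta=t_i$. Where $|\eta-\eta_0|\le n^{-1/4}$, this follows from the definition of $\phi(t_i)$. Elsewhere \eqref{eqCrude} bounds the function by $O(n)-n^{3/2}$. The maximum principle, applied at $\eta_0$, gives
\[
 \frac{\phi(t)}{t}\le\frac{(t_2-t)\,a_1+(t-t_1)\,a_2}{t_2-t_1}.
\]
So $\phi(t)/t$ is convex. It is finite for large $t$ and never $+\infty$, so it is finite everywhere. It tends to $0$, so it is nonnegative.

(b) Put $\psi=-\phi'(t)$ and suppose the claim fails. Then $X=\exp(-\psi)M_\zeta(x)$ has no eigenvalue of modulus one for any $x$ on the circle $|x|^p=\exp(-t)$. Split a vector into its contracting and expanding components. By compactness of the circle, there is an integer $L$ such that
\[
 \|X^Ly\|\le\tfrac14\max\bigl(\|y\|,\|X^{2L}y\|\bigr)
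\]
for all $y$ and all these $x$. Since $x_{n+1}/x_n\to1$ and $q\to\zeta$ as $\eta\to0$, the numbers $\omega_n=\exp(n\psi)\|y_n\|$ satisfy
\[
 \omega_n\le\tfrac12\max(\omega_{n-L},\omega_{n+L})
\]
whenever $|\eta|$ and $|n\sigma-t|$ are small enough. Such an inequality propagates in the direction of the larger neighbor. So $\omega_n\le2^{-m}\max(\omega_{n-mL},\omega_{n+mL})$ as long as the indices stay in that range. Letting $mL\sigma\to h$, we obtain for every small $h>0$
\[
 \phi(t)+\psi t\le\max_\pm\bigl(\phi(t\pm h)+\psi\cdot(t\pm h)\bigr)-\frac{h\log2}{L}.
\]
This contradicts $\phi'(t)+\psi=0$.

(c) We have $1-|q|\sim\sigma/(2p^2)$, so tameness gives $\limsup\sigma\log\|y_0\|\le2C$. Write $y_0=Uy_n$, where $U$ is a product of $pn$ matrices $A$ with bounded entries. The adjugate of $U$ has entries of size at most $\exp(O(pn))$. By (A2), $\det U$ is $q^{O(p^2n^2)}$ times a quotient of $2k+2$ factors of the kind in Lemma \ref{lmPoch}. That lemma and Cramer's rule give
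\[
 \phi(t)\le2C+16(k+1)+O(pt+t^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propGrowth}]
Suppose the $c_{ij}$ are unbounded. Along some sequence of roots of unity,
\[
 H=\max_{i,\ j\ge1}\ \frac{\log|c_{ij}|}{j}\longrightarrow\infty .
\]
The implied constants below depend only on $d,e,k$.

Let $\lambda$ be an eigenvalue of $M_\zeta(x)$ with $|x|^p=\exp(-t)$. By \eqref{eqChar},
\[
 |\lambda|\le1+\sum_{i,\ j\ge1}|c_{ij}|\exp(-jt).
\]
So $\log|\lambda|\le O(H)$ for all $t>0$, and $\log|\lambda|\le O(\exp(H-t))$ for $t\ge H$. By (A2),
\[
 |\det M_\zeta(x)|=\bigl|x^{pkK}[e]_{x^p}[d]_{x^p}^k\bigr|.
\]
Dividing by the other $k$ eigenvalues gives $-\log|\lambda|\le O(H+t+\log^+(1/t))$. By Lemma \ref{lmPhi}(a), $\phi$ is locally Lipschitz. We may therefore integrate these bounds using part (b), from $\infty$ by part (a) and from $0$ by part (c). The result is
\begin{equation}
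\label{eqBounds}
 0\le\phi(t)\le O(H^2),\qquad \phi(H)=O(1),\qquad \phi(t)\le C_0+O(1+Ht+t^2).
\end{equation}

The functions $\phi(Hs)/(H^2s)$ are convex and locally uniformly bounded for $s>0$. Pass to a subsequence along which they converge to a convex function $\Phi(s)/s$. Their derivatives then converge almost everywhere. By \eqref{eqBounds},
\[
 \Phi\ge0,\qquad \Phi(0+)=\Phi(1)=0.
\]
We may also assume that $H^{-1}\log|c_{ij}|\to\ell_{ij}\in[-\infty,\infty)$. Then $\ell_{00}=\ell_{10}=0$, and $\ell_{ij}=j$ for some pair with $j\ge1$.

Put $\Psi=-\Phi'$. In a vanishing sum with a bounded number of terms, the two largest terms are comparable. So by Lemma \ref{lmPhi}(b), for almost every $s$,
\begin{equation}
\label{eqTrop}
 \max_{i,j}\ \bigl(\ell_{ij}-js-i\Psi(s)\bigr)\quad\text{is attained at least twice.}
\end{equation}
Two terms with the same $i$ agree for at most one $s$. Hence, for almost every $s$,
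\[
 \Psi(s)=\frac{\ell_{i'j'}-\ell_{ij}-(j'-j)s}{i'-i}
\]
for some pairs with $i<i'$ and finite $\ell_{ij},\ell_{i'j'}$. These are finitely many affine functions of $s$, and by \eqref{eqSupport} none of them increases.

Because $\Phi(s)/s$ is convex, $\Psi$ has one-sided limits everywhere, and all its jumps are downward. Take a point where no two distinct affine functions of the list meet. On each side of that point, $\Psi$ must locally follow a single one of them. Therefore $\Psi$ is non-increasing, that is, $\Phi$ is convex.

It follows that $\Phi$ and $\Psi$ vanish on $(0,1)$. But the maximum in \eqref{eqTrop} is then positive, since $\ell_{ij}-js=j(1-s)$ for some $j\ge1$. By \eqref{eqSupport}, the terms with $j\ge1$ have distinct values of $j$. So the maximum is attained only once for all but finitely many $s\in(0,1)$, a contradiction.
\end{proof}

\section{Arithmetic of the Transfer Matrix}
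\label{secArith}

\begin{proposition}
\label{propArith}
If $\tr M_\zeta(1)$ is bounded independently of $p$ and $\zeta$, then $e=d$ or $2e=d$.
\end{proposition}

Write $T=T(1)$ and $\tau=d/e\ge1$. By \eqref{eqTinv}, $T$ is a positive definite integer matrix, and
\[
 J:=dT^{-1}=\sum_{m<k}\bb_m\bb_m^\tp+\tau\,\bb_k\bb_k^\tp .
\]
The matrix $J$ is tridiagonal, with diagonal $(1,2,\dots,2,1+\tau)$ and with $-1$ next to the diagonal. So its eigenvalues are simple, $\uu_k$ is a cyclic vector, $\tr J=2k+\tau$ and $\det J=\tau$. The proposition will follow from three lemmas.

\begin{lemma}
\label{lmFinite}
Under the hypothesis of Proposition \ref{propArith}, there is a finite set of integer matrices such that, for every large prime $p$, one of them is congruent to $T^{(p-1)/2}$ modulo $p$.
\end{lemma}

\begin{proof}
Let $W=T(\zeta)D(\zeta^2)T(\zeta^3)\cdots T(\zeta^{p-2})D(\zeta^{p-1})$. The matrices $T(z)$ and $D(z)$ are symmetric, and $\zeta^{p+j}$ is the complex conjugate of $\zeta^{p-j}$. Hence
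\[
 M_\zeta(1)=WTW^*.
\]
As $T$ is positive definite, the entries of $W$ are bounded by a constant $C_1$. Since $\zeta$ is arbitrary, so are all their Galois conjugates.

Let $\xi=\sum_{i=0}^{p-1}a_i\zeta^i$, with $a_i\in\mathbb{Z}$, be an entry. Summing $|\xi|^2$ over the conjugates gives $\sum_{i<j}(a_i-a_j)^2\le(p-1)C_1^2$. So some $i$ satisfies
\[
 \sum_j|a_j-a_i|\le\sum_j(a_j-a_i)^2\le2C_1^2 .
\]
Since $\xi=\sum_j(a_j-a_i)\zeta^j$, it is congruent modulo $1-\zeta$ to an integer of absolute value at most $2C_1^2$. Finally, $W\equiv T^{(p-1)/2}\pmod{1-\zeta}$.
\end{proof}

\begin{lemma}
\label{lmRigid}
Suppose $\tau\ne1,2$. If an integer matrix $S$ is congruent to $T^{(p-1)/2}$ modulo $p$ for infinitely many primes $p$, then $S=\pm I$.
\end{lemma}

\begin{proof}
The congruences show that $S$ is symmetric, commutes with $T$, and has determinant $\pm1$. They also give $STS\equiv T^p$, and $T^p$ has the same characteristic polynomial as $T$ modulo $p$. So $STS$ and $T$ have the same characteristic polynomial. Put $R=S^{-1}$ and $\va_m=R\bb_m\in\mathbb{Z}^{k+1}$. Then
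\[
 \widetilde J=RJR=\sum_{m<k}\va_m\va_m^\tp+\tau\,\va_k\va_k^\tp
\]
commutes with $J$ and has the same simple eigenvalues. In particular, $J$ is a polynomial in $\widetilde J$.

Form a bipartite graph by joining each $\va_m$ to the coordinates at which it is nonzero. If the graph were disconnected, then $\widetilde J$ would be block diagonal after reordering the coordinates. The same would hold for $J$, which is false. So the graph is connected and has at least $2k+1$ edges. With $|\cdot|$ the Euclidean norm,
\[
 2k+\tau=\tr\widetilde J=\sum_{m=0}^k|\va_m|^2+(\tau-1)|\va_k|^2\ge(2k+1)+(\tau-1).
\]
Equality holds, and $\tau>1$. Hence the graph is a tree, all coordinates of the $\va_m$ lie in $\{0,\pm1\}$, and $|\va_k|=1$. After changing the sign of $R$ if necessary, $R\uu_k=\uu_m$ for some $m$. If $m=k$, then $R=I$, because $R$ commutes with $J$ and $\uu_k$ is cyclic.

Suppose $m<k$. From $\bb_{k-1}=(\tau I-J)\uu_k$ we get $\va_{k-1}=(\tau I-J)\uu_m$. If $m=0$, this is $(\tau-1)\uu_0+\uu_1$, which forces the excluded value $\tau=2$. So $1\le m<k$ and
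\[
 \va_{k-1}=\uu_{m-1}+(\tau-2)\uu_m+\uu_{m+1},
\]
which forces $\tau=3$. Now $\bb_{k-2}=\bb_{k-1}-J(\bb_{k-1}+\bb_k)$, so
\[
 \va_{k-2}=\va_{k-1}-J(\uu_{m-1}+2\uu_m+\uu_{m+1}).
\]
The coordinates $m$ and $m+1$ of this vector are $-1$ and $3-J_{m+1,m+1}=\pm1$. Both $\va_{k-1}$ and $\va_{k-2}$ are thus joined to $m$ and $m+1$, which is impossible in a tree.
\end{proof}

\begin{lemma}
\label{lmSquares}
The eigenvalues of $J$ cannot all be rational with every ratio of two of them a rational square.
\end{lemma}

\begin{proof}
Suppose they are. Since $J$ depends only on $k$ and $\tau$, we may assume $\gcd(d,e)=1$. Let $P(\mu)=\det(J-\mu I)$. With $\mu=2-w-w^{-1}$, the three-term recurrence for tridiagonal determinants gives
\[
 w^{k+1}(w+1)\,eP(\mu)=e\,(w^{2k+3}+1)+(d-e)(w^{2k+2}+w).
\]
By Gauss's lemma, the primitive polynomial $eP$ is a product of linear factors over $\mathbb{Z}$. So its roots in $\overline{\mathbb{F}}_2$ lie in $\mathbb{F}_2$. Consequently every nonzero root $w\in\overline{\mathbb{F}}_2$ of the right side satisfies $w^3=1$.

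If $d$ and $e$ are odd, the right side is $w^{2k+3}+1$ modulo $2$, and this is impossible for $k\ge1$. If $e$ is even, it is $w(w^{2k+1}+1)$, and so $k=1$.

If $d$ is even, it is $(w+1)(w^{2k+2}+1)$, and so $k+1=2^a$ or $3\cdot2^a$. Accordingly, $P\equiv\mu^{2^a}$ or $(\mu(\mu+1)^2)^{2^a}$ modulo $2$. The roots of $P$ are then $2$-adic integers, exactly $2^a$ of them are even, and their valuations all have the same parity.

If $a=0$, then $k=2$. The two odd roots agree modulo $8$, and the even root is divisible by $4$. So the sum of the roots is $2$ modulo $4$, while their product $\tau$ is divisible by $4$. This contradicts $\tr J=4+\tau$.

If $a\ge1$, then $4\mid\tau$. The $k$th elementary symmetric function of the roots is
\[
 \det J\cdot\tr J^{-1}=(k+1)(1+k\tau/2),
\]
which has valuation $a$. Hence $a\ge(2^a-1)m$, where $m$ is the least valuation of an even root. This forces $a=m=1$. By parity there is no odd root, so $k=1$.

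It remains to treat $k=1$. The characteristic polynomial of $T$ is $\lambda^2-(d+2e)\lambda+de$, so $de$ and $d^2+4e^2$ are squares. The integral right triangle with legs $d$ and $2e$ then has square area. By Fermat's right triangle theorem, no such triangle exists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propArith}]
Suppose $\tau\ne1,2$. By Lemmas \ref{lmFinite} and \ref{lmRigid}, $T^{(p-1)/2}\equiv\pm I\pmod p$ for every large prime $p$. So the characteristic polynomial of $T$ splits modulo every large prime. An integer polynomial with this property splits over $\mathbb{Q}$, by the Frobenius density theorem. The eigenvalues of $T$ are thus positive integers, and they have equal Legendre symbols modulo every large prime. The product of any two of them is therefore a square. This contradicts Lemma \ref{lmSquares}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}]
If (i) holds, then $G=1$. By Lemma \ref{lmTwoVar}, all the series in (ii)--(iv) are closed forms, and hence tame. Conversely, we show that each of (ii)--(iv) makes the entries of $v(q^\nu)$ tame for some $\nu\ge0$. Since $\tr M_\zeta(1)=-\sum_jc_{1j}$, Propositions \ref{propGrowth} and \ref{propArith} then give (i).

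For (ii) take $\nu=0$. For (iii) take $\nu=1$ and use \eqref{eqR1}.

For (iv), we first show that the characteristic polynomial of $A(x;1)$ is irreducible over $\mathbb{C}(x)$. By (A1), all eigenvalues are $O(|x|^{K-1})$ as $x\to\infty$, and exactly one of them tends to $1$ as $x\to0$. By (A3), the other $k$ have modulus at least a constant times $|x|^K$ near $x=0$. By (A2), they are then all $O(|x|^K)$. If the polynomial were reducible, it would have a monic factor in $\mathbb{C}[x][\lambda]$, of some degree $j\ge1$, with only these small eigenvalues as roots. The constant term of that factor would be a nonzero polynomial divisible by $x^{jK}$ and of degree at most $j(K-1)$, which is absurd.

By \eqref{eqR1} and \eqref{eqR2}, $F(x)=\ell(x,q)\,v(xq^\varepsilon)$, where $\varepsilon\in\{1,2\}$ and $\ell$ is a row of polynomials with $\ell(x,1)\ne0$. Hence
\[
 \bigl(F(xq^{2j})\bigr)_{0\le j\le k}=Z(x,q)\,v(xq^{2k+\varepsilon})
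\]
for a polynomial matrix $Z$ whose rows at $q=1$ are $\ell(x,1)A(x;1)^{k-j}$. By irreducibility these rows are linearly independent, so $\det Z(x,q)\ne0$. It follows that $\det Z(q^m,q)\ne0$ for large $m$. For such $m$, the entries of $v(q^{m+2k+\varepsilon})$ are $\mathbb{C}(q)$-linear combinations of the tame functions $F(q^{m+2j})$, and so they are tame.
\end{proof}

\section{Future Research}
\label{secFuture}

Theorem \ref{thmSharp} treats each two-variable generating function separately, but at $x=1$ it is a statement about the family. When $e\ne d$ and $2e\ne d$, it shows that at least one $\B_{da+e}(1)$ and at least one $\Bb_{da}(1)$ are not tame. We expect that none of them is tame, but we have not proved this. The difficulty is that a single entry of $v(1)$ might be exponentially smaller than the whole vector near every root of unity where the vector is large.

The proof of Theorem \ref{thmAll} should carry over to the overpartitions of \cite{KZ}, where the restriction on $e$ also enters through one initial condition. It would be interesting to know whether that restriction is necessary as well.

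Finally, the proof of Proposition \ref{propGrowth} uses little about $A$ beyond (A1)--(A3). One may ask for a general criterion, in terms of the matrices $M_\zeta$, that decides which frequency conditions admit a closed form.

\end{document}
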